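\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\calO}{\mathcal O}
\newcommand{\calE}{\mathcal E}
\newcommand{\wt}{\widetilde}
\newcommand{\Dh}{\Delta^{\mathrm{hor}}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{The fibered power theorem for pairs via determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ascher and Turchet that a high fibered power of a stable family with log canonical general fiber maps onto a pair of log general type, once the base is modified birationally. The positivity comes from an explicit divisor on the fibered power: the locus where the points fail to be in general linear position. Together with weak positivity, this divisor replaces the bigness theorem of Kov\'acs and Patakfalvi and the reduction to klt pairs. No minimal model program is run, and a moduli space is needed only for the variant in which the base is left unchanged.
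\end{abstract}

\maketitle

\section{Introduction}
\noindent The ground field $k$ is algebraically closed and has characteristic zero.
\medskip

A fibered power theorem says that if the fibers of a family are of general type, then a high fibered power of the family dominates a variety of general type. Caporaso, Harris and Mazur \cite{chm} introduced statements of this kind in order to deduce uniform bounds on rational points from Lang's conjecture. With integral points in view, Ascher and Turchet proved a version for pairs \cite[Theorem 1.1]{at}. We give a simpler proof of their theorem, in the following more precise form.

\begin{theorem}\label{main}
Suppose that $f:(X,D)\to B$ is a stable family, that $B$ is smooth and projective, and that the general fiber is integral and log canonical. There is a birational morphism $\wt B\to B$, with pulled back family $(\wt X,\wt D)$, such that for every $n\gg0$ there is a surjective morphism
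\[
h:(\wt X^n_{\wt B},\wt D_n)\longrightarrow(\wt W,\wt\Delta)
\]
onto a pair of log general type of positive dimension.

Moreover, $h$ is finite on each fiber of $\wt X^n_{\wt B}\to\wt B$, and $\wt\Delta=\Dh+\Theta$ is a sum of effective divisors such that $h^{-1}(\Supp\Dh)=\Supp\wt D_n$ and $K_{\wt W}+\Dh$ is already big.
\end{theorem}

As in \cite{at}, the target is the quotient of a pair by a finite group. The divisor $\Dh$ is the image of the boundary and $\Theta$ is the branch divisor; see Remarks \ref{branch} and \ref{reading}. The same argument gives the companion result \cite[Theorem 1.2]{at}.

\begin{theorem}\label{main2}
Suppose in addition that the general fiber is openly canonical. Then for every $n\gg0$ there is a surjective morphism $(X^n_B,D_n)\to(W,\Delta)$ onto a pair of positive dimension which is openly of log general type. The preimage of $\Supp\Delta$ is $\Supp D_n$.
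\end{theorem}

The terminology is that of \cite{at}.

\begin{defn}
Let $W$ be a normal projective variety and $\Delta$ an effective $\Q$-divisor. The pair $(W,\Delta)$ is
\begin{itemize}
\item of \textbf{log general type} if it is log canonical and $K_W+\Delta$ is big;
\item \textbf{openly of log general type} if $K_{W'}+\Delta'$ is big, where $W'\to W$ is a resolution on which the reduced preimage $\Delta'$ of $\Supp\Delta$ is a simple normal crossing (snc) divisor;
\item \textbf{openly canonical} if $W\setminus\Supp\Delta$ has canonical singularities.
\end{itemize}
The second condition does not depend on the resolution.
\end{defn}

\subsection{Ideas of proof}
The main point is the following statement.

\begin{prop}[See Proposition \ref{big}]
If the family in Theorem \ref{main} has maximal variation, then $K_{X^n_B/B}+D_n$ is big for $n\gg0$.
\end{prop}

Embed the fibers in projective space by a multiple of $K_{X/B}+D$. A point of $X^n_B$ is then a configuration of $n$ points on an embedded fiber. The configurations in special linear position form a divisor $Z$, cut out by determinants. By weak positivity, a multiple of $K_{X^n_B/B}+D_n$ is the sum of $Z$ and a pseudo-effective class. Away from $Z$ the first few points form a projective frame, and the coordinates of the others in this frame are regular functions. These functions determine the fiber, because a projective variety is determined by enough general points on it. So $Z$ is big. To record the boundary as well, we treat the linear forms vanishing on a component of $D$ in the same way. Klt and log canonical pairs are handled alike.

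Two short steps remain. A hyperplane section of the base and Galois descent reduce the theorems to a finite quotient of a family of maximal variation. One inequality between orders of vanishing, \eqref{key} below, takes care of the quotient.

\subsection{Previous work}
The fibered power theorem is due to Caporaso, Harris and Mazur \cite{chm} for curves, to Hassett \cite{has} for surfaces, and to Abramovich \cite{abr} in all dimensions. Abramovich and Matsuki \cite{am} treated principally polarized abelian varieties.

The proof for pairs in \cite{at} starts from the theorem of Kov\'acs and Patakfalvi \cite{kp} that direct images of log pluricanonical sheaves are big for klt families of maximal variation. It reaches log canonical pairs through dlt modifications and relative log canonical models, following Patakfalvi and Xu \cite{px}. It also uses a decomposition of tensor powers, a tautological family over a cover of the moduli space and, for Theorem \ref{main2}, weak semistable reduction. None of these is used here. For Theorem \ref{main} we quote, besides textbook material, three facts: inversion of adjunction, weak positivity, and the finiteness of automorphism groups. None of the three involves variation. For Theorem \ref{main2} we also quote the existence of a projective moduli space, which serves only to contract $\wt W$ at the very end.

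Proposition \ref{big} is not new as a statement, since it follows from \cite[Proposition 2.15]{px}, which rests on \cite{kp}. For klt pairs, Fu and Xiao \cite{fx} have recently obtained related positivity by analytic methods. Our contribution is the proof in Section \ref{s:pos}, whose ingredients have a history of their own. Viewing the determinant of a direct image as a section on a fibered power is Viehweg's fiber product trick \cite{vie}; the same determinants appear in Berman's work \cite{ber}. Recovering a fiber from a frame and a point of a Grassmannian is the idea behind the ampleness criteria of Viehweg \cite{vie} and Koll\'ar \cite{k90}, extended to pairs in \cite{kp}. In those arguments one first proves, on a bundle of frames, that a determinant is big, and one passes to fibered powers afterwards. Here the fibered power itself supplies the frames, so the determinants need only be pseudo-effective.

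The passage to a finite quotient, and the use of forms vanishing on the fixed loci, come from \cite{chm} and are also used in \cite{abr,am,at}. Proposition \ref{descent} is an equivariant form of a familiar reduction (compare \cite{k87}). Lemmas \ref{normal}, \ref{disc} and \ref{extend} are standard (see \cite{k23}), and we include their short proofs.

\subsection*{Outline}
\begin{itemize}
\item Section \ref{s:pre} fixes notation and states the results that we quote.
\item Section \ref{s:pos} proves bigness for families of maximal variation.
\item Section \ref{s:sing} treats discrepancies and finite quotients.
\item Section \ref{s:proof} reduces to maximal variation and proves both theorems.
\end{itemize}

\section{Preliminaries and Notation}\label{s:pre}

\subsection{Birational geometry}
Varieties are integral. We follow \cite{km} for discrepancies, so $(X,D)$ is log canonical (lc) if $a(E,X,D)\ge-1$ for every prime divisor $E$ on or over $X$. For semi-log canonical (slc) pairs see \cite{k23}. A $\Q$-divisor on a normal projective variety, $\Q$-Cartier or not, is \emph{big} if it is $\Q$-linearly equivalent to the sum of an ample and an effective $\Q$-divisor.

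\begin{defn}
A \textbf{stable family} $f:(X,D)\to B$ over a normal variety consists of a flat projective morphism of pure positive relative dimension and an effective $\Q$-divisor $D$ such that:
\begin{itemize}
\item $\Supp D$ contains no generic point, and no singular point of codimension one, of any fiber;
\item every fiber $(X_b,D_b)$ is slc;
\item $K_{X/B}+D$ is $\Q$-Cartier and $f$-ample.
\end{itemize}
Its fibers are \textbf{stable pairs}. We call the family \textbf{admissible} if $B$ is smooth and projective and the general fiber is integral and lc (in particular normal).
\end{defn}

The families in the theorems of \cite{at} are admissible; we do not need the further assumption made there that the coefficients exceed $\frac12$. Stable families can be pulled back to any normal base \cite[\S4.1]{k23}. A prime divisor on or over $X$ is \emph{horizontal} if its center dominates $B$, and \emph{vertical} otherwise. The first condition above implies that the components of $D$ are horizontal and that $\Supp D\cap X_b=\Supp D_b$.

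\begin{theorem}[Inversion of adjunction, {\cite[Corollary 9]{knx}}]\label{inv}
If $f:(X,D)\to B$ is a stable family over a smooth variety and $H\subset B$ is a possibly empty snc divisor, then $(X,D+f^*H)$ is slc.
\end{theorem}

\begin{theorem}[Weak positivity, {\cite[Theorem 4.13]{cam}, \cite[Theorem 1.1]{fuj}}]\label{wp}
Let $(V,\Gamma)$ be a projective lc pair, let $m>0$ be such that $m(K_V+\Gamma)$ is Cartier, and let $p:V\to T$ be a surjective morphism to a smooth projective variety. Then $p_*\calO_V(m(K_{V/T}+\Gamma))$ is weakly positive. In particular its determinant is pseudo-effective.
\end{theorem}

The last sentence is a general property of weakly positive sheaves \cite{vie}, and it is all that we use. The references work over $\mathbb C$, which suffices by the Lefschetz principle.

\subsection{Variation of moduli}

\begin{theorem}[See {\cite[\S6]{kp}}]\label{aut}
A stable pair has finitely many automorphisms.
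\end{theorem}

An isomorphism of stable pairs preserves the ample log canonical class, so it is linear in a log pluricanonical embedding. Isomorphisms are therefore parametrized by schemes of finite type. We use this in two ways.
\begin{enumerate}
\item[(I1)] For two stable pairs over a field containing $k$, the scheme of isomorphisms between them is finite, by Theorem \ref{aut}.
\item[(I2)] Given an admissible family, write $b\sim b'$ if the geometric fibers over $b$ and $b'$ are isomorphic pairs. Over a dense open $B^\circ\subset B$ the fibers are integral and lc, and $\Supp D$ and all unions of its components are flat with reduced fibers. The relation $\sim$ is a constructible subset of $B^\circ\times B^\circ$, being the image of the scheme of isomorphisms.
\end{enumerate}

\begin{defn}
An admissible family has \textbf{maximal variation} if, over some dense open subset of the base, each isomorphism class of pairs occurs only finitely often among the closed fibers.
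\end{defn}

\subsection{Moduli space of stable pairs}
The next result is used only in the proof of Theorem \ref{main2}. A \emph{marking} of $D$ is an expression $D=\sum c_iD^{(i)}$ with each $D^{(i)}$ an effective divisor with integer coefficients. We always mark an admissible family by grouping the components of $D$ according to their coefficients. This marking is preserved by isomorphisms and by dominant base change.

\begin{theorem}[{\cite[Theorems 8.1 and 8.2]{k23}, \cite[Theorem 1.1]{kp}}]\label{moduli}
Marked stable pairs with given dimension, volume and coefficients $c_i$ are parametrized by a proper Deligne--Mumford stack whose coarse space is projective.
\end{theorem}

\subsection{Notation}
For an admissible family $f:(X,D)\to B$, let $f_n:X^n=X^n_B\to B$ be the $n$th fibered power and $\pi_1,\dots,\pi_n:X^n\to X$ its projections. For any $\Q$-divisor $A$ on $X$ we put $A_n=\sum_j\pi_j^*A$. Thus
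\[
K_{X^n/B}+D_n=(K_{X/B}+D)_n .
\]
A product of slc, lc or openly canonical pairs is again of the same kind, as one sees by normalizing and taking the product of log resolutions. Hence $(X^n,D_n)\to B$ is admissible, and its general fiber is openly canonical if that of $f$ is. In particular the next lemma applies to all fibered powers.

\begin{lemma}\label{normal}
The total space $X$ of an admissible family is a normal variety, and $(X,D)$ is lc.
\end{lemma}

\begin{proof}
By Theorem \ref{inv} the pair is slc, so $X$ is $S_2$. It is integral, being flat over $B$ with integral generic fiber. It is regular in codimension one, because the generic fiber is normal and all fibers are reduced. So $X$ is normal, and a normal slc pair is lc.
\end{proof}

\section{Positivity of the relative log canonical sheaf}\label{s:pos}

\begin{prop}\label{big}
Let $g:(Y,C)\to T$ be an admissible family of maximal variation, and put $L=K_{Y/T}+C$. Then $L_n$ is big on $Y^n$ for $n\gg0$.
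\end{prop}

Let $C^{(1)},\dots,C^{(p)}$ be the prime components of $C$, and put $C^{(0)}=0$. Fix $m>0$ such that $mC$ has integer coefficients, $M=\calO_Y(mL)$ is a $g$-very ample line bundle, and each subsheaf $M(-C^{(i)})$ is globally generated on the generic fiber. For $0\le i\le p$ set
\[
\calE_i=g_*\big(M(-C^{(i)})\big)\subset\calE_0,\qquad r_i=\operatorname{rank}\calE_i>0,\qquad r=r_0 .
\]

\begin{lemma}\label{psef}
Each $\det\calE_i$ is pseudo-effective.
\end{lemma}

\begin{proof}
Let $\mu:Y'\to Y$ be a log resolution, and let $\Gamma$ be the sum of $\mu^{-1}_*C$ and the reduced exceptional divisor. Since $(Y,C)$ is lc, we have $K_{Y'/T}+\Gamma=\mu^*L+\Xi$ with $\Xi$ effective and exceptional. The divisor $\Gamma^{(i)}=\Gamma-\frac1m\mu^{-1}_*C^{(i)}$ has snc support and coefficients in $[0,1]$, and
\[
m(K_{Y'/T}+\Gamma^{(i)})=\mu^*(mL)+m\Xi-\mu^{-1}_*C^{(i)} .
\]
The corresponding line bundle has direct image $M(-C^{(i)})$ on $Y$, hence $\calE_i$ on $T$. Apply Theorem \ref{wp} to $(Y',\Gamma^{(i)})\to T$.
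\end{proof}

\begin{proof}[Proof of Proposition \ref{big}]
There are an integer $\nu>0$ and a dense open $T^\circ\subset T$ such that, for $t\in T^\circ$:
\begin{itemize}
\item $Y_t$ is integral and normal, and the fiber $\calE_0(t)$ is $H^0(Y_t,M)$;
\item $\calE_i(t)$ is a subspace of $\calE_0(t)$ whose zero scheme on $Y_t$ is $C^{(i)}_t$;
\item the image of $Y_t$ in $\PP^{r-1}$ is cut out by forms of degree $\nu$;
\item only finitely many fibers over $T^\circ$ are isomorphic to $(Y_t,C_t)$.
\end{itemize}
We prove that $L_n$ is big whenever $n>\binom{r-1+\nu}{\nu}$. Note that then $n>r$.

\smallskip\noindent\emph{Step 1: the divisor of special configurations.}
The $\calE_i$ are torsion free, hence locally free on an open subset of $T$ whose complement has codimension at least two. Let $\Omega\subset Y^n$ be the preimage of this subset. By flatness, the complement of $\Omega$ also has codimension at least two. For $0\le i\le p$ and $J\subset\{1,\dots,n\}$ with $|J|=r_i$, evaluation at the points indexed by $J$ is a map
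\[
g_n^*\calE_i\longrightarrow\bigoplus_{j\in J}\pi_j^*M
\]
of vector bundles of rank $r_i$ on $\Omega$. Its determinant $\delta_{i,J}$ is not identically zero: in an $r_i$-dimensional space of sections on the integral variety $Y_t$, only the zero section vanishes at $r_i$ general points.

Let $Z$ be the closure in $Y^n$ of the zero divisor of $\prod_{i,J}\delta_{i,J}$. Every index $j$ lies in the same number of sets $J$. Since $Y^n$ is normal, it follows that
\[
Z+\sum_i\binom n{r_i}\,g_n^*\det\calE_i\ \sim\ \Big(m\sum_i\binom{n-1}{r_i-1}\Big)L_n .
\]
So $Z$ is Cartier, and by Lemma \ref{psef} it suffices to show that $Z$ is big. A regular function on $U=\Omega\setminus\Supp Z$ has poles only along $Z$, so it is a section of $\calO_{Y^n}(cZ)$ for all large $c$. It therefore suffices to find a generically finite morphism from $U$ to an affine space.

\smallskip\noindent\emph{Step 2: coordinates on $U$.}
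Let $u=(y_1,\dots,y_n)\in U$ lie over $t$. No nonzero element of $\calE_0(t)$ vanishes at $r$ of the points $y_j$. Hence $\calE_0(t)$ has a basis $s_1,\dots,s_r$ such that $s_a(y_b)=0$ for distinct $a,b\le r$, and then $s_a(y_j)\ne0$ for $j=a$ and for all $j>r$. Rescale so that
\[
s_1(y_{r+1})=\dots=s_r(y_{r+1}).
\]
The basis is now unique up to a common scalar. It depends algebraically on $u$: by Cramer's rule it is a trivialization of $g_n^*\calE_0\otimes\pi_{r+1}^*M^{-1}$ on $U$. Let $\Phi(u)$ consist of
\begin{itemize}
\item the points $[s_1(y_j):\dots:s_r(y_j)]\in\PP^{r-1}$, for $r<j\le n$;
\item the images of the spaces $\calE_i(t)$ in $\calE_0(t)=k^r$, for $1\le i\le p$.
\end{itemize}
The points have nonzero coordinates, so they lie in a fixed affine chart of $\PP^{r-1}$. The $a$th coordinate of $s\in\calE_0(t)$ is $s(y_a)/s_a(y_a)$. Since $\delta_{i,\{1,\dots,r_i\}}(u)\neq0$, the first $r_i$ coordinates map $\calE_i(t)$ isomorphically to $k^{r_i}$. So the image of $\calE_i(t)$ lies in a fixed affine chart of the Grassmannian of $r_i$-planes. Thus $\Phi$ is a morphism from $U$ to an affine space.

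\smallskip\noindent\emph{Step 3: $\Phi$ is generically finite.}
The number $n$ exceeds the dimension of the space of forms of degree $\nu$. So there is a dense open $U^\circ\subset U$, lying over $T^\circ$, on which every such form vanishing at $y_1,\dots,y_n$ vanishes on all of $Y_t$. For $u\in U^\circ$, embed $Y_t$ in $\PP^{r-1}$ by $[s_1:\dots:s_r]$. The points $y_1,\dots,y_r$ become the coordinate points, and $\Phi(u)$ records the others. So $\Phi(u)$ determines the forms of degree $\nu$ vanishing on $Y_t$, and hence $Y_t\subset\PP^{r-1}$ itself. It also records the linear forms that cut out each $C^{(i)}_t$ on $Y_t$.

Consequently, if $u'\in U^\circ$ lies over $t'$ and $\Phi(u')=\Phi(u)$, then some isomorphism $(Y_t,C_t)\to(Y_{t'},C_{t'})$ carries $u$ to $u'$. Given $u$, there are finitely many possible $t'$, and for each of them finitely many isomorphisms by Theorem \ref{aut}. So $\Phi|_{U^\circ}$ has finite fibers.
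\end{proof}

\section{Singularities}\label{s:sing}

We first show that vertical divisors impose no conditions on log pluricanonical forms. This is what makes semistable reduction unnecessary.

\begin{lemma}\label{disc}
Let $f:(X,D)\to B$ be admissible. Then $a(E,X,D)\ge0$ for every vertical divisor $E$. If the general fiber is openly canonical, then so is $(X,D)$.
\end{lemma}

\begin{proof}
Let $z\in B$ be the image of the generic point of the center of $E$. After shrinking $B$ around $z$, choose a smooth divisor $H$ through $z$. By Theorem \ref{inv},
\[
-1\le a(E,X,D+f^*H)=a(E,X,D)-\ord_Ef^*H\le a(E,X,D)-1 .
\]
The second claim follows, because discrepancies of horizontal divisors are computed on the generic fiber.
\end{proof}

\begin{lemma}\label{extend}
Let $f:(X,D)\to B$ and $f':(X',D')\to B$ be admissible. Every isomorphism of pairs between their generic fibers extends to an isomorphism over $B$.
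\end{lemma}

\begin{proof}
Identify the function fields of $X$ and $X'$, and let $m$ be sufficiently divisible. A section of $f_*\calO_X(m(K_X+D))$ over an open subset of $B$ is a rational $m$-canonical form. It has order at least $m\,a(E,X,D)$ along each divisor $E$ centered over that subset. Let $E$ be such a prime divisor on $X'$. If $E$ is horizontal, then $a(E,X,D)=a(E,X',D')$. If $E$ is vertical, then $a(E,X,D)\ge0$ by Lemma \ref{disc}. So the form is a section of $f'_*\calO_{X'}(m(K_{X'}+D'))$. By symmetry the two sheaves are equal. Take the relative Proj of their sum over the multiples of $m$.
\end{proof}

We can now prove both theorems for finite quotients of families of maximal variation.

\begin{theorem}\label{quot}
Let $g:(Y,C)\to T$ be an admissible family of maximal variation, equivariant for a finite group $G$. For $n\gg0$ let $q:Y^n\to\wt W=Y^n/G$ be the quotient by the diagonal action. Let $\Dh$ be the image of $C_n$, with the same coefficients. Let $\Theta=\sum(1-1/e_P)P$, where $e_P$ is the ramification index of $q$ over the prime divisor $P$. Then:
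\begin{enumerate}
\item[(a)] $q^*\Dh=C_n$, and $q^*\Theta$ is vertical;
\item[(b)] $K_{\wt W}+\Dh$ is big, and $(\wt W,\Dh+\Theta)$ is of log general type;
\item[(c)] if the general fiber of $g$ is openly canonical, then $(\wt W,\Dh)$ is openly of log general type.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $G$ acts faithfully on $Y$. Choose an effective Cartier divisor $A$ on $Y$ containing every point with nontrivial stabilizer. Put $L=K_{Y/T}+C$ and
\[
N=L+\tfrac1n\big(g^*K_T-|G|A\big),\qquad\text{so that}\qquad N_n=K_{Y^n}+C_n-\tfrac{|G|}nA_n .
\]
By Proposition \ref{big} we can fix $\ell$ with $L_\ell$ big. Bigness is an open condition, so for $n\gg0$ the divisor $N_\ell$ is $\Q$-linearly equivalent to an ample divisor plus an effective one. Now $N_n$ is a positive multiple of the sum of the pullbacks of $N_\ell$ under the $\binom n\ell$ projections $Y^n\to Y^\ell$. These projections are surjective, and together they embed $Y^n$. Hence $N_n$ is big.

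For a prime divisor $E$ on or over $Y^n$, let $e_E$ be its ramification index over $k(\wt W)$, which is the order of its inertia group. If $e_E>1$, a nontrivial element of $G$ fixes the center of $E$ pointwise. This center then lies in each of the $n$ divisors $\pi_j^*A$. Therefore
\begin{equation}\label{key}
e_E>1\quad\Longrightarrow\quad\tfrac{|G|}n\ord_EA_n\ \ge\ |G|\ \ge\ e_E .
\end{equation}

(a) The set $\bigcap_j\pi_j^{-1}(\Supp A)$ has codimension at least $n\ge2$ in a general fiber. So the prime divisors on $Y^n$ along which $q$ ramifies are vertical. The components of the invariant divisor $C_n$ are horizontal, and (a) follows.

(b) We have $q^*\Theta=\sum(e_E-1)E$, summed over the prime divisors on $Y^n$. The Hurwitz formula gives
\[
q^*(K_{\wt W}+\Dh+\Theta)=K_{Y^n}+C_n .
\]
Taking norms shows that $K_{\wt W}+\Dh+\Theta$ is $\Q$-Cartier. The pair $(\wt W,\Dh+\Theta)$ is then lc, because $(Y^n,C_n)$ is lc and $q$ is finite \cite[Proposition 5.20]{km}. By \eqref{key} we have $q^*(K_{\wt W}+\Dh)\ge N_n$. Since $N_n$ is big, it is $\Q$-linearly equivalent to the pullback of an ample divisor plus an effective divisor. Pushing forward shows that $K_{\wt W}+\Dh$ is big, and hence so is $K_{\wt W}+\Dh+\Theta$.

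(c) Let $W'\to\wt W$ be a resolution on which the reduced preimage $\Delta'$ of $\Supp\Dh$ is an snc divisor. Let $V$ be the normalization of $W'$ in $k(Y^n)$, with its finite morphism $q':V\to W'$ and its birational morphism $\sigma:V\to Y^n$. By the Hurwitz formula, a prime divisor $E\subset V$ appears in $q'^*(K_{W'}+\Delta')-\sigma^*N_n$ with coefficient
\[
a(E,Y^n,C_n)+1-e_E+\tfrac{|G|}n\ord_EA_n+\ord_Eq'^*\Delta' .
\]
The first term is at least $-1$, and the last two are nonnegative. If $e_E>1$, the coefficient is nonnegative by \eqref{key}. If $e_E=1$ and $\sigma(E)\subset\Supp C_n$, it is nonnegative because the last term is at least $1$. If $e_E=1$ and $\sigma(E)\not\subset\Supp C_n$, it is nonnegative because $(Y^n,C_n)$ is openly canonical, by Lemma \ref{disc}. Thus $q'^*(K_{W'}+\Delta')\ge\sigma^*N_n$, and $K_{W'}+\Delta'$ is big.
\end{proof}

\begin{remark}\label{branch}
We count $\Theta$ as part of the boundary of the quotient pair only because $K_{\wt W}+\Dh$ need not be $\Q$-Cartier. For a local example, let an involution act on the family of curves $xy=t$ by $(x,y,t)\mapsto(x,-y,-t)$. On the fibered square $x_1y_1=x_2y_2$ the ramification divisor is the plane $y_1=y_2=0$, which is not $\Q$-Cartier. Whenever $K_{\wt W}+\Dh$ is $\Q$-Cartier, part (b) shows that $(\wt W,\Dh)$ is itself of log general type.
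\end{remark}

\section{Proof of Theorems \ref{main} and \ref{main2} -- Descent to maximal variation}\label{s:proof}

The family of maximal variation that we need can be found inside the given one, over a linear section of the base.

\begin{prop}\label{descent}
Let $f:(X,D)\to B$ be admissible. There exist a finite group $G$ and
\begin{itemize}
\item a smooth projective $G$-variety $B'$ with a birational morphism $B'/G\to B$,
\item a $G$-equivariant admissible family $g:(Y,C)\to T$ of maximal variation,
\item an equivariant surjective morphism $B'\to T$,
\end{itemize}
together with an equivariant isomorphism $(X,D)\times_BB'\cong(Y,C)\times_TB'$ over $B'$.
\end{prop}

\begin{proof}
\emph{Construction.} Let $B^\circ$ and $\sim$ be as in (I2), let $\eta$ be the generic point of $B$, and put $F=k(B)$. The equivalence class of $\eta$ is a nonempty constructible subset of $B^\circ_F$, say of dimension $c$. Let $S\subset B^\circ$ be the intersection of $c$ general hyperplane sections defined over $k$. Hyperplanes over $k$ are Zariski dense among hyperplanes over $F$, so $S_F$ meets the class of $\eta$ in a finite nonempty set. Let $t_1,\dots,t_d\in S(\overline F)$ be its geometric points. By constructibility, a general point of $B$ is also equivalent to only finitely many points of $S$.

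Choose a finite Galois extension $F'/F$, with group $G$, over which the $t_j$ and an isomorphism
\[
\phi:(X_\eta,D_\eta)\otimes_FF'\longrightarrow(X_{t_1},D_{t_1})
\]
are defined. The affine coordinates of $t_1,\dots,t_d$ generate a field over $k$; let $\Lambda$ be its algebraic closure in $F'$. The group $G$ permutes the $t_j$, so it preserves $\Lambda$. By equivariant resolution there are smooth projective $G$-varieties $T$ and $B'$, with function fields $\Lambda$ and $F'$, for which the induced maps
\[
t_1,\dots,t_d:T\to B,\qquad B'\to T,\qquad B'\to B
\]
are morphisms. Let $(Y,C)\to T$ be the pullback of $(X,D)$ by $t_1$. It is admissible, since $t_1(T)$ meets $B^\circ$.

\smallskip\noindent\emph{Maximal variation.} The map $(t_1,\dots,t_d):T\to B^d$ is generically finite, by the definition of $\Lambda$. A general $\tau\in T$ is the image of a general point of $B'$, which lies over a general $b\in B$. The points $t_j(\tau)$ all lie in the finite set of points of $S$ equivalent to $b$. This set depends only on the isomorphism class of $(Y_\tau,C_\tau)\cong(X_b,D_b)$. So, on a dense open subset of $T$, that class determines $\tau$ up to finitely many choices.

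\smallskip\noindent\emph{The action.} Through $\phi$, the action of $G$ on $X_\eta\otimes_FF'$ gives for each $\gamma\in G$ an $F'$-isomorphism between the generic fibers of the two families $(Y,C)$ and $\gamma^*(Y,C)$ over $T$. By (I1) this is an $F'$-point of a finite $\Lambda$-scheme. It is defined over $\Lambda$, because $\Lambda$ is algebraically closed in $F'$. By Lemma \ref{extend} it extends over $T$, giving an automorphism of $(Y,C)$ that covers $\gamma$. By the same lemma $\phi$ extends over $B'$. The resulting surjection $X\times_BB'\to Y$ intertwines each $\gamma$ with the automorphism just constructed. So these automorphisms form an action of $G$, and $\phi$ is equivariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{descent}, and let $\wt B$ be a resolution of $B'/G$. For $n\gg0$ take $\wt W=Y^n/G$ and $\wt\Delta=\Dh+\Theta$ from Theorem \ref{quot}. This is a pair of log general type of dimension at least $n$, and $K_{\wt W}+\Dh$ is big. The surjection
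\[
X^n\times_BB'\cong Y^n\times_TB'\longrightarrow Y^n\xrightarrow{\ q\ }\wt W
\]
is $G$-invariant. Since taking invariants commutes with flat base change, it factors through $(X^n\times_BB')/G=X^n\times_B(B'/G)$. Pulling back to $\wt B$ gives a surjective morphism $h:\wt X^n\to\wt W$. Each fiber of $(\wt X^n,\wt D_n)\to\wt B$ is identified with a fiber of $(Y^n,C_n)\to T$ in such a way that $h$ becomes the restriction of $q$. Hence $h$ is finite on fibers, and $h^{-1}(\Supp\Dh)=\Supp\wt D_n$ by Theorem \ref{quot}(a).
\end{proof}

\begin{remark}\label{reading}
Our $h$ maps the boundary into the boundary. One may prefer to call $h$ a morphism of pairs when $h^{-1}(\Supp\wt\Delta)\subset\Supp\wt D_n$. The first assertion of Theorem \ref{main}, which is the statement in \cite{at}, holds with this convention too. If $\dim T=0$, then $\Theta=0$ by Theorem \ref{quot}(a). If $\dim T=\dim B$, then $f$ has maximal variation, and Theorem \ref{quot} applies to $f$ with $G$ trivial. Otherwise $\dim B\ge2$, so a birational modification of $B$ maps onto any given rational surface. Take one with quotient singularities and ample canonical class \cite{hk}, with empty boundary. This last target forgets the fibers, which is why Theorem \ref{main} is stated for the quotient pair.
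\end{remark}

It remains to undo the modification of the base when the general fiber is openly canonical.

\begin{proof}[Proof of Theorem \ref{main2}]
Keep the notation above. A general fiber of $g$ is isomorphic to a general fiber of $f$. So $(\wt W,\Dh)$ is openly of log general type, by Theorem \ref{quot}(c).

Let $Q$ be the coarse space of the $n$th fibered power of the universal family over the stack in Theorem \ref{moduli}. It is projective, since a multiple of the relative log canonical class descends to it and is ample over the coarse moduli space. Its points are the isomorphism classes of marked stable pairs with $n$ ordered points. There are classifying morphisms $X^n\to Q$ and $Y^n\to Q$. The second is $G$-invariant, so it induces $v:\wt W\to Q$, and $v\circ h$ is the composite $\wt X^n\to X^n\to Q$.

By maximal variation and Theorem \ref{aut}, $v$ is quasi-finite on the preimage of a dense open subset of $T/G$. So in the Stein factorization
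\[
\wt W\xrightarrow{\ \beta\ }W\longrightarrow Q
\]
the morphism $\beta$ is birational and contracts no component of $\Dh$. Put $\Delta=\beta_*\Dh$. Whether one of the $n$ points lies on the boundary depends only on the corresponding point of $Q$. Hence $\Supp\Dh$ is a union of fibers of $v$, and $\beta^{-1}(\Supp\Delta)=\Supp\Dh$. The resolution which shows that $(\wt W,\Dh)$ is openly of log general type therefore shows the same for $(W,\Delta)$.

Finally, $X^n$ is normal, so the birational morphism $\wt X^n\to X^n$ has connected fibers. They map to points of $Q$, and hence to points of $W$, as $W\to Q$ is finite. So $\beta\circ h$ factors through a surjective morphism $X^n\to W$. Under it the preimage of $\Supp\Delta$ is $\Supp D_n$.
\end{proof}

\end{document}
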